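\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title[The $Q$-curvature flow in the critical case]{A Short Proof of the Bi--Li Alternative for the Prescribed $Q$-Curvature Flow in the Critical Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Brendle's prescribed $Q$-curvature flow on a closed manifold of even dimension, when the GJMS operator is weakly positive with trivial kernel and the total $Q$-curvature is that of the round sphere. Y. Bi and J. Li proved that the flow exists for all time, and that either it converges or its energy tends to an explicit value determined by the Green's function. We give a short proof. The limiting energy is read off from Green's formula at a maximum point, with no neck analysis and no test function, and the flow is controlled by the single quantity $\int_M e^{nu/2}d\mu$. We then derive the two convergence criteria of Bi and Li.
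\end{abstract}

\maketitle

\section{Introduction}

On a closed four-manifold, the Paneitz operator and the $Q$-curvature play the parts that $-\Delta$ and the Gaussian curvature play on a surface. Such a pair exists on every closed manifold $(M,g)$ of even dimension $n$. The GJMS operator $P$ \cite{GJMS} is self-adjoint, annihilates constants and has leading term $(-\Delta)^{n/2}$, and for $\tilde g=e^{2u}g$ one has
\[
\tilde P=e^{-nu}P,\qquad \tilde Q=e^{-nu}(Pu+Q).
\]
Hence $\bar Q=\int_MQ\,d\mu$ is a conformal invariant. Its value on the round sphere is
\[
\kappa=(n-1)!\,\gamma_n,\qquad \gamma_n=\Vol(S^n).
\]
We call $P$ \emph{weakly positive with trivial kernel} if $\int_MuPu\,d\mu\ge0$, with equality only for constant $u$.

Let $f$ be a smooth positive function. The curvature $\tilde Q$ is proportional to $f$ exactly when
\begin{equation}\label{ell}
Pu+Q=\frac{\bar Q}{\bar f}\,fe^{nu},\qquad \bar f=\int_Mfe^{nu}d\mu,
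\end{equation}
that is, when $u$ is a critical point of
\[
E[u]=\frac n2\int_MuPu\,d\mu+n\int_MQu\,d\mu-\bar Q\log\int_Mfe^{nu}d\mu .
\]
For $P$ weakly positive with trivial kernel and $\bar Q<\kappa$, S.-Y. A. Chang and P. Yang \cite{CY} found metrics of constant $Q$-curvature in dimension four by minimizing $E$. S. Brendle \cite{B03} treated all even $n$ and all $f>0$ by means of the flow
\begin{equation}\label{flow}
\frac{\partial u}{\partial t}=-e^{-nu}(Pu+Q)+\frac{\bar Q}{\bar f}\,f,\qquad u(0)=u_0\in C^\infty(M).
\end{equation}
He uses $\bar Q<\kappa$ only in \cite[Section 3]{B03}, to bound $u(t)$ in $W^{n/2,2}$. Sections 4--6 of that paper prove the following.

\begin{theorem}[Brendle]\label{brendle}
Let $P$ be weakly positive with trivial kernel, and let $u$ solve \eqref{flow} on its maximal interval $[0,T)$. If $\sup_{t<T}\|u(t)\|_{W^{n/2,2}}<\infty$, then $T=\infty$ and $u(t)$ converges in $C^\infty$ to a solution of \eqref{ell}.
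\end{theorem}

When $\bar Q=\kappa$ the volume may concentrate. Equation \eqref{ell} was studied in this case by W. Ding, J. Jost, J. Li and G. Wang \cite{DJLW} for $n=2$, in its mean field form, and by J. Li, Y. Li and P. Liu \cite{LLL} for $n=4$. For the flow on surfaces, J. Li and C. Zhu \cite{LZ} bounded the energy of a divergent solution from below; see also L. Sun and J. Zhu \cite{SZ}. K. Okikiolu \cite{O} proved a related lower bound for concentrating densities in every dimension. The exact limit of the energy was found by Y. Bi and J. Li \cite{BL}.

To state their result, define the Green's function $G_p$ and its regular part $H_p$ by
\begin{equation}\label{green}
PG_p+Q=\kappa\delta_p,\qquad \int_MG_p\,d\mu=0,\qquad H_p=G_p+2\log d(p,\cdot),
\end{equation}
where $d$ is the distance of $g$. Put
\[
\Lambda(g,f,p)=-\kappa\log\frac{\gamma_nf(p)}{2^n}-\frac{n\kappa}2\bigl(H_p(p)+c_n\bigr)+\frac n2\int_MQG_p\,d\mu,
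\qquad
c_n=\frac{2^n}{\gamma_n}\int_{\mathbb R^n}\frac{\log(1+|x|^{-2})}{(1+|x|^2)^n}\,dx .
\]
The constant $c_n$ is written $C_{\log}/C_0$ in \cite{BL}. The main theorem is the following alternative.

\begin{theorem}[Bi--Li]\label{main}
Let $(M,g)$ be closed, of even dimension $n\ge2$, with $\bar Q=\kappa$ and with $P$ weakly positive with trivial kernel. Let $f>0$ be smooth. For every $u_0\in C^\infty(M)$ the solution of \eqref{flow} is defined for all $t\ge0$, and

(a) either $u(t)$ converges in $C^\infty$ to a solution of \eqref{ell},

(b) or $\lim_{t\to\infty}E[u(t)]=\Lambda(g,f,p)$ for some $p\in M$.
\end{theorem}

Our purpose is to give a short proof of Theorem \ref{main}. The proof in \cite{BL} develops an $\varepsilon$-regularity theory, analyzes the bubble, the neck and the exterior region separately, approximates $u$ in $W^{n/2,2}\cap L^\infty$ by a glued test function, and computes the energy of that function. For the flow it needs an entropy estimate following A. Fardoun and R. Regbaoui \cite{FR}, the evolution equation of the curvature, and a \L ojasiewicz--Simon argument in addition to the one behind Theorem \ref{brendle}. We replace these steps by two observations.

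First, Green's formula at a maximum point expresses the quadratic and linear parts of $E[u]$ through the integral of a scale invariant function against the curvature measure (Lemma \ref{identity}). The same formula and the triangle inequality bound that function on all of $M$. The value $\Lambda$ then comes from dominated convergence.

Second, comparing $E[u]$ with $E[u/2]$ shows that $u(t)$ stays bounded as long as $\int_Me^{nu/2}d\mu$ stays away from zero. The time derivative of $e^{nu/2}$ is square integrable in space and time. This excludes finite time singularities, and it produces an almost critical blow-up sequence when the flow diverges.

Besides linear elliptic theory we use Theorem \ref{brendle}, the Adams--Fontana inequality and the classification of entire solutions of Liouville's equation. All three are also used in \cite{BL}. Deriving pointwise bubble estimates from Green's formula is a known technique for exact solutions; see \cite{Lin,BCLT,WZ}. The map $u\mapsto e^{nu/2}$ is Calabi's embedding of volume forms into a sphere of $L^2$, which B. Clarke and Y. Rubinstein \cite{CR} applied to the convergence of the K\"ahler--Ricci flow.

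Bi and Li also obtained two convergence criteria in terms of
\[
\Theta(p)=\Bigl(\Delta\bigl(H_p+\tfrac1n\log f\bigr)+n\bigl|\nabla\bigl(H_p+\tfrac1n\log f\bigr)\bigr|^2-\frac{R_g}{6(n-1)}\Bigr)(p),
\]
where $R_g$ is the scalar curvature.

\begin{theorem}[Bi--Li]\label{all}
In the setting of Theorem \ref{main}, suppose that $\Theta>0$ on $M$ and that $\Lambda(g,f,p)$ does not depend on $p$. Then (a) holds for every $u_0\in C^\infty(M)$.
\end{theorem}

\begin{theorem}[Bi--Li]\label{some}
In the setting of Theorem \ref{main}, suppose that $\Theta(p_0)>0$ at some global minimum point $p_0$ of $\Lambda(g,f,\cdot)$. Then (a) holds for some $u_0\in C^\infty(M)$.
\end{theorem}

Sections 2 and 3 contain the whole proof of Theorem \ref{main}. Sections 4 and 5 serve only to deduce the two criteria, and there we keep the strategy of \cite{BL}. Throughout, $Q$ enters only as a smooth function with integral $\kappa$, so mean field type equations are covered as well.

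\section{Preliminaries}

The hypotheses of Theorem \ref{main} are in force from now on. We recall two known results and then compute the limiting energy of a blow-up sequence. We write $u_M$ for the mean of $u$ over $(M,g)$ and $\Delta_0$ for the Euclidean Laplacian.

\begin{proposition}[Adams--Fontana inequality; \cite{BCY,F}, {\cite[Section 3]{B03}}]\label{AF}
There is a constant $C$ such that, for all $u\in W^{n/2,2}(M)$,
\[
\log\int_Me^{n(u-u_M)}d\mu\le\frac n{2\kappa}\int_MuPu\,d\mu+C .
\]
\end{proposition}

It follows that \emph{$E$ is bounded below}. Indeed, if $P\zeta+Q=\kappa/\Vol(M)$, then
\[
E[u+\zeta]=\frac n2\int_MuPu\,d\mu-\kappa\log\int_Mfe^{n\zeta}e^{n(u-u_M)}d\mu+\mathrm{const}.
\]

\begin{proposition}[\cite{CL,Lin,WX}, {\cite[Theorem 2]{M}}]\label{class}
Let $v$ be a smooth solution of $(-\Delta_0)^{n/2}v=2^n(n-1)!\,e^{nv}$ on $\mathbb R^n$, with $e^{nv}\in L^1$ and $v=o(|x|^2)$ at infinity. Then $v=\log\frac{\lambda}{1+\lambda^2|x-x_0|^2}$ for some $\lambda>0$ and $x_0\in\mathbb R^n$.
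\end{proposition}

We put
\[
U(x)=-\log(1+|x|^2),\qquad \beta=2^n/\gamma_n,\qquad d\sigma=\beta e^{nU}dx .
\]
Thus $\sigma$ is the uniform probability measure of $S^n$ in stereographic coordinates, and $c_n=\int\log(1+|x|^{-2})\,d\sigma$. For Theorem \ref{main} we need only the following standard fact about $G_p$.

\begin{lemma}\label{cont}
The function $(p,x)\mapsto H_p(x)$ extends continuously to $M\times M$.
\end{lemma}

\begin{proof}
Let $r=d(p,\cdot)$, and let $\chi$ be a cut-off function with small support which equals $1$ near $0$. Since $(-\Delta_0)^{n/2}(-2\log|x|)=\kappa\delta_0$, writing $P$ in normal coordinates shows that $P(G_p+2\chi(r)\log r)$ is a function bounded by $Cr^{1-n}$. It is jointly continuous off the diagonal, so it depends continuously on $p$ in $L^q$ for $1<q<\frac n{n-1}$. The mean of $G_p+2\chi(r)\log r$ is continuous in $p$ too. Hence $G_p+2\chi(r)\log r$ depends continuously on $p$ in $W^{n,q}\subset C^0$.
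\end{proof}

To a smooth function $u$ we attach a probability measure $\sigma_u$, a signed measure $\nu_u$ with $\nu_u(M)=1$, and a function $h_u$:
\[
d\sigma_u=\frac{fe^{nu}d\mu}{\int_Mfe^{nu}d\mu},\qquad d\nu_u=\frac1\kappa(Pu+Q)\,d\mu=(1+h_u)\,d\sigma_u .
\]
Like $E[u]$, they do not change when a constant is added to $u$. Equation \eqref{ell} says that $h_u=0$.

\begin{lemma}\label{identity}
For every $u\in C^\infty(M)$ and $p\in M$,
\begin{align}
u(p)&=\int_MG_p\,d\nu_u+\frac1\kappa\int_MQ(u-G_p)\,d\mu,\label{rep}\\
E[u]&=-\kappa\log\int_Mfe^{nu}d\mu+\frac{n\kappa}2\int_M\bigl(u(p)+u-G_p\bigr)\,d\nu_u+\frac n2\int_MQG_p\,d\mu.\label{energy}
\end{align}
\end{lemma}

\begin{proof}
Testing \eqref{green} against $u$ gives \eqref{rep}. The first two terms of $E[u]$ add up to $\frac{n\kappa}2\int u\,d\nu_u+\frac n2\int Qu\,d\mu$. Substituting the value of $\int Qu\,d\mu$ from \eqref{rep} gives \eqref{energy}.
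\end{proof}

\begin{definition}
A sequence $u_k\in C^\infty(M)$, with $\int_Me^{nu_k}d\mu$ independent of $k$, is a blow-up sequence at $p$ if there are points $p_k\to p$ such that
\[
u_k(p_k)=\max_Mu_k\to\infty\qquad\text{and}\qquad \int_Mh_{u_k}^2\,d\sigma_{u_k}\to0 .
\]
\end{definition}

Fix such a sequence and write $\sigma_k,\nu_k,h_k$ for $\sigma_{u_k},\nu_{u_k},h_{u_k}$. After adding bounded constants to the $u_k$, we may replace the volume normalization by
\begin{equation}\label{norm}
\int_Mfe^{nu_k}d\mu=f(p_k)/\beta .
\end{equation}
Set
\[
s_k=e^{-u_k(p_k)}\to0,\qquad g_k=s_k^{-2}g,\qquad v_k=u_k-u_k(p_k)\le0 .
\]
Let $d_k$ and $\mu_k$ be the distance and the volume measure of $g_k$, and write $|x|=d_k(p_k,x)$. Normal coordinates of $g_k$ at $p_k$ identify the complement of the cut locus, a set of full measure, with a domain in $\mathbb R^n$. These domains exhaust $\mathbb R^n$, the metrics $g_k$ converge to the Euclidean metric in $C^\infty_{loc}$, and $d\mu_k\le C\,dx$. By \eqref{norm},
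\begin{equation}\label{rescaled}
d\sigma_k=\frac{\beta f}{f(p_k)}\,e^{nv_k}d\mu_k,\qquad
P_{g_k}v_k=2^n(n-1)!\,\frac{f}{f(p_k)}(1+h_k)e^{nv_k}-s_k^nQ .
\end{equation}
Since $v_k\le0$, the probability measure $\sigma_k$ gives mass at most $Cr^n$ to every $g_k$-ball of radius $r$. Therefore
\begin{equation}\label{loglocal}
\int_M\log^3\Bigl(1+\frac1{d_k(x,y)}\Bigr)\,d\sigma_k(y)\le C\qquad\text{for all }x\in M .
\end{equation}

\begin{lemma}\label{bubble}
We have $v_k\to U$ locally uniformly on $\mathbb R^n$, and $\sup_M|v_k-U|\le C$. In particular $d\sigma_k=b_k\,d\sigma$, where $0\le b_k\le C$ and $b_k\to1$ pointwise on $\mathbb R^n$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, for every function $\phi$,
\begin{equation}\label{CS}
\int_M|\phi|\,d|\nu_k|\le C\|\phi\|_{L^2(\sigma_k)} .
\end{equation}
Subtract \eqref{rep} at $p_k$ from \eqref{rep} at $x$. Using first the boundedness of $H$, and then \eqref{loglocal} and \eqref{CS}, we get, uniformly in $x\in M$,
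\[
v_k(x)=2\int_M\log\frac{|y|}{d_k(x,y)}\,d\nu_k(y)+O(1)=2\int_M\log\frac{1+|y|}{1+d_k(x,y)}\,d\nu_k(y)+O(1).
\]
The triangle inequality gives
\[
1\le\frac{(1+|x|)(1+|y|)}{1+d_k(x,y)}\le\bigl(1+\min\{|x|,|y|\}\bigr)^2 .
\]
As $\nu_k(M)=1$, it follows that
\begin{equation}\label{key}
\bigl|v_k(x)+2\log(1+|x|)\bigr|\le C+4\int_M\log\bigl(1+\min\{|x|,|y|\}\bigr)\,d|\nu_k|(y).
\end{equation}
We apply this inequality three times.

First, it gives $|v_k(x)|\le C\log(2+|x|)$. Also $h_ke^{nv_k}\to0$ in $L^2(\mu_k)$, because $v_k\le0$. By \eqref{rescaled} and interior elliptic estimates, $v_k$ is bounded in $W^{n,2}_{loc}(\mathbb R^n)$, hence precompact in $C^0_{loc}$. Every limit $v$ solves the equation in Proposition \ref{class}, and so is smooth. It grows at most logarithmically, and $e^{nv}\in L^1$ by Fatou's lemma. Since $v\le v(0)=0$, Proposition \ref{class} gives $v=U$.

Second, $\sigma_k$ and $\sigma$ both have mass one, so the convergence just proved gives $L$ such that $|\nu_k|(\{|y|>L\})\le\frac18$ for large $k$. The right side of \eqref{key} is then at most $C+\frac12\log(1+|x|)$. Hence $d\sigma_k\le C(1+|x|)^{-3n/2}dx$.

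Third, this decay and \eqref{CS} give $\int\log(1+|y|)\,d|\nu_k|\le C$. So the right side of \eqref{key} is bounded.
\end{proof}

\begin{proposition}\label{limit}
If $u_k$ is a blow-up sequence at $p$, then $E[u_k]\to\Lambda(g,f,p)$.
\end{proposition}

\begin{proof}
Apply \eqref{energy} to $u_k$ at $p_k$. In the integrand the scale $s_k$ cancels:
\[
W_k(x):=u_k(p_k)+u_k(x)-G_{p_k}(x)=v_k(x)+2\log|x|-H_{p_k}(x).
\]
By Lemmas \ref{cont} and \ref{bubble}, $W_k\to-\log(1+|x|^{-2})-H_p(p)$ pointwise on $\mathbb R^n\setminus\{0\}$, and $|W_k|\le C+\log(1+|x|^{-2})\in L^2(\sigma)$. Hence $\int W_kh_k\,d\sigma_k\to0$ by the Cauchy--Schwarz inequality, and dominated convergence gives
\[
\int_MW_k\,d\nu_k=\int W_kb_k\,d\sigma+o(1)\longrightarrow-c_n-H_p(p).
\]
By \eqref{norm} and Lemma \ref{cont}, the other two terms of \eqref{energy} tend to $-\kappa\log(f(p)/\beta)$ and $\frac n2\int QG_p\,d\mu$.
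\end{proof}

\section{Proof of Theorem \ref{main}}

Let $u$ solve \eqref{flow} on its maximal interval $[0,T)$. Differentiating under the integral sign, we see that $V=\int_Me^{nu}d\mu$ is constant and that
\[
\frac d{dt}E[u(t)]=-nD(t),\qquad D(t):=\int_M\Bigl(\frac{\partial u}{\partial t}\Bigr)^2e^{nu}d\mu .
\]
So $\bar f$ stays between two positive constants. Since $E$ is bounded below, $E[u(t)]$ decreases to a finite limit and $\int_0^TD\,dt<\infty$. Put
\[
w=e^{nu/2},\qquad m(t)=\int_Mw\,d\mu .
\]
Then $\|w\|_{L^2}^2=V$ and $\|\partial_tw\|_{L^2}=\frac n2\sqrt D$, and \eqref{flow} reads $h_u=-\frac{\bar f}{\kappa f}\,\partial_tu$. Consequently
\begin{equation}\label{m}
|m'|\le C\sqrt D,\qquad \max_Mw\ge\frac Vm,\qquad \int_Mh_u^2\,d\sigma_u\le CD .
\end{equation}

\begin{lemma}\label{conv}
If $\inf_{t<T}m(t)>0$, then $T=\infty$ and alternative (a) holds. This is the case whenever $\int_0^T\sqrt D\,dt<\infty$.
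\end{lemma}

\begin{proof}
The linear terms cancel in
\[
E[u]-2E[u/2]=\frac n4\int_MuPu\,d\mu-\kappa\log\bar f+2\kappa\log\int_Mfw\,d\mu .
\]
The left side is at most $E[u_0]-2\inf E$. So a positive lower bound for $m$ bounds $\int uPu\,d\mu$, and with it $\|u-u_M\|_{W^{n/2,2}}$. Since $E[u]$ is bounded, $\int Qu\,d\mu=\kappa u_M+\int Q(u-u_M)\,d\mu$ is then bounded, and so is $u_M$. Theorem \ref{brendle} now applies.

If $\int_0^T\sqrt D\,dt<\infty$, then as $t\to T$ the function $w(t)$ converges in $L^2$ to a nonnegative function of norm $\sqrt V$. Thus the positive continuous function $m$ has a positive limit at $T$, and $\inf m>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $T$ were finite, then $\int_0^T\sqrt D\,dt\le(T\int_0^TD\,dt)^{1/2}<\infty$, contrary to Lemma \ref{conv}. So $T=\infty$.

Suppose that (a) fails. By Lemma \ref{conv} there are times $t_k'\to\infty$ with $m(t_k')\to0$. Choose $t_k\in[t_k',t_k'+1]$ with
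\[
D(t_k)\le\int_{t_k'}^{t_k'+1}D\,dt\longrightarrow0 .
\]
The first inequality in \eqref{m} gives $m(t_k)\to0$. The other two then show that a subsequence of $u(t_k)$ is a blow-up sequence at some $p\in M$. Since $E[u(t)]$ is monotone, Proposition \ref{limit} gives (b).
\end{proof}

\section{The Test Function $\varphi_{p,s}$ and Proof of Theorem \ref{some}}

We use a variant of the test functions of \cite{DJLW,LLL,BL}, with a cut-off at a fixed scale. All estimates in this section are uniform in $p$.

Let $S=\frac1{n-2}\bigl(\Ric-\frac{R_g}{2(n-1)}g\bigr)$ if $n>2$, and $S=\frac{R_g}4g$ if $n=2$. Choose $a_p\in C^\infty(M)$, depending smoothly on $p$, which near $p$ equals $\frac12S_p(x,x)$ in normal coordinates $x$ of $g$. Then $\Delta a_p(p)=\frac{R_g(p)}{2(n-1)}$, and the Ricci tensor of $g_p=e^{2a_p}g$ vanishes at $p$. Let $y$ be the corresponding normal coordinates of $g_p$, and $\rho=|y|$. We have the usual expansions
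\begin{equation}\label{coord}
y=x+O(\rho^3),\qquad \log\frac\rho{|x|}=\frac{a_p}3+O(\rho^3),\qquad d\mu_{g_p}=(1+O(\rho^3))\,dy .
\end{equation}
Fix a small $\delta>0$ and a cut-off function $\chi$ equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. For a radial function $\phi(\rho)$ and $0<\rho\le2\delta$,
\begin{equation}\label{radial}
\bigl|P_{g_p}\phi-(-\Delta_0)^{n/2}\phi\bigr|\le C\sum_{j=1}^n\rho^{j+3-n}|\phi^{(j)}(\rho)| .
\end{equation}
To see this, recall that $P$ is a natural operator. By invariant theory, $P-(-\Delta)^{n/2}$ is a combination of $R\Delta^{n/2-1}$ and $\Ric^{ij}\nabla_i\nabla_j\Delta^{n/2-2}$, plus an operator of order at most $n-3$ that annihilates constants; it is zero if $n=2$. For $g_p$ we have $\Ric=O(\rho)$, so these terms obey \eqref{radial}. Moreover $(\Delta_{g_p}-\Delta_0)\phi=J\phi'/\rho$, where $J=y\cdot\nabla\log\sqrt{\det g_p}$ is smooth and $O(\rho^3)$. Inserting this in $\Delta_{g_p}^{n/2}-\Delta_0^{n/2}=\sum_i\Delta_{g_p}^{n/2-1-i}(\Delta_{g_p}-\Delta_0)\Delta_0^i$ proves \eqref{radial}.

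Put $\tilde H_p=G_p+2\chi(\rho)\log\rho$. If $n\ge4$, then \eqref{radial} gives $|P\tilde H_p|\le Cd(p,\cdot)^{3-n}$, so $\tilde H_p$ is bounded in $W^{n,q}\subset C^{2,1/2}$ for $q=n/(n-\frac52)$. If $n=2$, then $P\tilde H_p$ is Lipschitz, because $J/\rho^2$ is, and again $\tilde H_p$ is bounded in $C^{2,1/2}$. By Lemma \ref{cont} and interpolation, $p\mapsto\tilde H_p$ is continuous into $C^2$. Since $\tilde H_p=H_p+\frac23a_p+O(\rho^3)$, the function $H_p$ has a second order Taylor expansion at $p$, and $\Theta$ is well defined and continuous.

For $s>0$ define
\[
\varphi_{p,s}=G_p-\chi(\rho)\psi=\tilde H_p-\chi(\rho)\log(s^2+\rho^2),\qquad \psi=\log\Bigl(1+\frac{s^2}{\rho^2}\Bigr).
\]
This function depends continuously on $(p,s)$ in $C^0(M)$. As $\rho/|x|\to1$ at $p$,
\begin{equation}\label{approx}
\varphi_{p,s}=H_p-\log\bigl(s^2+d(p,\cdot)^2\bigr)+o(1)\qquad\text{uniformly on $M$ as }s\to0 .
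\end{equation}

\begin{proposition}\label{test}
Let $\epsilon(s)=\beta\int_{\rho<\delta}s^n\rho^2(s^2+\rho^2)^{-n}dy$. As $s\to0$, uniformly in $p$,
\[
E[\varphi_{p,s}]=\Lambda(g,f,p)-\frac\kappa2\bigl(\Theta(p)+o(1)\bigr)\epsilon(s).
\]
\end{proposition}

\begin{proof}
Note that $\epsilon(s)$ is comparable to $s^2$ if $n\ge4$ and to $s^2\log\frac1s$ if $n=2$. The function $\varphi=\varphi_{p,s}$ lies in $W^{n,q}\subset W^{n/2,2}\cap C^0$ for some $q>1$, so \eqref{energy} applies to it by density.

Away from $p$ we have $\kappa\,d\nu_\varphi=-P_{g_p}(\chi\psi)\,d\mu_{g_p}$, and
\[
-(-\Delta_0)^{n/2}\psi=\frac{\kappa\beta s^n}{(s^2+\rho^2)^n},\qquad \rho^j|\psi^{(j)}|\le\frac{Cs^2}{s^2+\rho^2}\quad(1\le j\le n).
\]
The region $\rho\ge\delta$ contributes $O(s^4)$ both to $\int\chi\psi\,d\nu_\varphi$ and to its Euclidean model $\beta\int_{\mathbb R^n}\psi\,s^n(s^2+\rho^2)^{-n}dy=c_n$. So \eqref{coord} and \eqref{radial} give
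\[
\Bigl|\int_M\chi\psi\,d\nu_\varphi-c_n\Bigr|\le Cs^4+C\int_0^\infty\psi\,\frac{s^2\rho^2}{s^2+\rho^2}\,d\rho\le Cs^3 .
\]
Since $\varphi(p)=H_p(p)-2\log s$, we obtain
\begin{equation}\label{t1}
\int_M\bigl(\varphi(p)+\varphi-G_p\bigr)\,d\nu_\varphi=H_p(p)-2\log s-c_n+O(s^3).
\end{equation}

On $\{\rho<\delta\}$ write $fe^{n\tilde H_p}d\mu=F\,dy$. Then $F$ is bounded in $C^{2,1/2}$, and $F=fe^{n(H_p-a_p/3)}(1+O(\rho^3))$ by \eqref{coord}. Thus $F(0)=f(p)e^{nH_p(p)}$ and $\Delta_0F(0)=n\Theta(p)F(0)$. Taylor's formula gives
\begin{equation}\label{t2}
\begin{split}
\beta s^n\int_Mfe^{n\varphi}d\mu&=\beta\int_{\rho<\delta}\frac{s^nF\,dy}{(s^2+\rho^2)^n}+O(s^n)\\
&=f(p)e^{nH_p(p)}\Bigl(1+\tfrac12\Theta(p)\epsilon(s)+O(s^{5/2}+s^n)\Bigr).
\end{split}
\end{equation}
The errors in \eqref{t1} and \eqref{t2} are $o(\epsilon(s))$. Inserting both formulas in \eqref{energy} completes the proof.
\end{proof}

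\begin{proof}[Proof of Theorem \ref{some}]
By Proposition \ref{test}, $E[\varphi_{p_0,s}]<\min_p\Lambda(g,f,p)$ for small $s$. The same inequality holds for a smooth $u_0$ close to $\varphi_{p_0,s}$ in $W^{n,q}$. The energy does not increase along the flow, so alternative (b) is impossible for this $u_0$.
\end{proof}

\section{Proof of Theorem \ref{all}}

As in \cite[Section 5]{BL}, which adapts an argument of Brendle for the Yamabe flow \cite{B05}, we compare a concentrated function with a nearby test function. Here the required spectral gap comes from the $L^2$ convergence of the Green's kernels.

\begin{proposition}\label{compare}
For every blow-up sequence $u_k$ there are $q_k\in M$ and $r_k\to0$ such that, for large $k$,
\[
E[u_k]\le E[\varphi_{q_k,r_k}]+C\int_Mh_k^2\,d\sigma_k .
\]
\end{proposition}

\begin{proof}
We keep the notation of Section 2 and write $\|\cdot\|_j$ for the norm of $L^j(\sigma_k)$. Let $Y(x)=(2x,1-|x|^2)/(1+|x|^2)\in S^n$.

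\emph{Step 1: choice of the test function.} For $z=(\xi,\tau)\in\mathbb R^n\times\mathbb R$ within distance $\frac12$ of $z_0=(0,1)$, regard $\xi$ as a point of $M$ through the normal coordinates of $g_k$. Let $\omega_{k,z}$ be $\varphi_{\xi,\tau s_k}-u_k$ minus its $\sigma_k$-mean. By \eqref{approx}, up to an additive constant,
\[
\omega_{k,z}=-\log\bigl(\tau^2+d_k(\xi,\cdot)^2\bigr)-v_k+H_\xi+o(1).
\]
By Lemmas \ref{cont} and \ref{bubble}, these functions are uniformly bounded. They converge, uniformly in $z$ and locally uniformly in $x$, to the function $\omega_z$ obtained from $-\log(\tau^2+|x-\xi|^2)-U$ by subtracting its $\sigma$-mean. Hence the continuous maps $\Phi_k(z)=\int\omega_{k,z}Y\,d\sigma_k$ converge uniformly to the smooth map $\Phi(z)=\int\omega_zY\,d\sigma$.

At $z_0$ we have $\omega_z=0$ and $\partial_z\omega_z=(Y_1,\dots,Y_n,-Y_{n+1})$. So $z_0$ is a nondegenerate zero of $\Phi$, and by Brouwer degree $\Phi_k$ has a zero $z_k\to z_0$ for large $k$. Put $\omega_k=\omega_{k,z_k}$. Then $u_k+\omega_k$ differs by a constant from some $\varphi_{q_k,r_k}$ with $r_k\to0$, and
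\begin{equation}\label{orth}
|\omega_k|\le C,\qquad \|\omega_k\|_3\to0,\qquad \int\omega_k\,d\sigma_k=0,\qquad\int\omega_kY\,d\sigma_k=0 .
\end{equation}
We may assume that $\omega_k\not\equiv0$.

\emph{Step 2: two inequalities.} Put $A_k=\int_M\omega_kP\omega_k\,d\mu$. We claim that
\begin{equation}\label{gap}
\|\omega_k\|_3^2\le CA_k,\qquad \kappa\|\omega_k\|_2^2\le\Bigl(\frac1{n(n+1)}+o(1)\Bigr)A_k .
\end{equation}
If $\theta$ is bounded and has $\sigma_k$-mean zero, then $\zeta=\int G_y\,\theta(y)\,d\sigma_k(y)$ satisfies $P\zeta\,d\mu=\kappa\theta\,d\sigma_k$. The Cauchy--Schwarz inequality for the quadratic form of $P$, applied to $\omega_k$ and $\zeta$, gives
\begin{equation}\label{dual}
\kappa\Bigl(\int\omega_k\theta\,d\sigma_k\Bigr)^2\le A_k\iint K_k(x,y)\theta(x)\theta(y)\,d\sigma_k\,d\sigma_k .
\end{equation}
Here $K_k(x,y)=-2\log d_k(x,y)+H_y(x)-H_p(p)$, which differs from $G_y(x)$ by a constant. By \eqref{loglocal}, the bound $d_k(x,y)\le|x|+|y|$ and Lemma \ref{bubble}, $K_k$ is bounded in $L^3(\sigma_k\times\sigma_k)$. Take for $\theta$ the function $\omega_k|\omega_k|$ minus its mean. H\"older's inequality gives $\kappa\|\omega_k\|_3^6\le CA_k\|\omega_k\|_3^4$, which is the first claim.

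Now take $\theta=\theta_k=\omega_k/\|\omega_k\|_2$. The kernels $K_k(x,y)\sqrt{b_k(x)b_k(y)}$ are bounded in $L^3(\sigma\times\sigma)$ and converge almost everywhere, hence in $L^2$, to $-2\log|x-y|$. Every subsequence of $\theta_k\sqrt{b_k}$ has a further subsequence converging weakly in $L^2(\sigma)$. Its limit $\theta_\infty$ has norm at most one and, by \eqref{orth}, is orthogonal to $1,Y_1,\dots,Y_{n+1}$. Along this subsequence the double integral in \eqref{dual} tends to
\[
-2\iint\log|x-y|\,\theta_\infty(x)\theta_\infty(y)\,d\sigma\,d\sigma=-2\iint\log|Y(x)-Y(y)|\,\theta_\infty(x)\theta_\infty(y)\,d\sigma\,d\sigma .
\]
The equality holds because the two kernels differ by a function of $x$ plus a function of $y$. On $S^n$ with its uniform probability measure, the second kernel multiplies spherical harmonics of degree $j\ge1$ by $\frac{(n-1)!}{j(j+1)\cdots(j+n-1)}$; see for instance \cite[Section 1]{O}. Only degrees $j\ge2$ occur in $\theta_\infty$, so the limit is at most $\frac1{n(n+1)}$. This proves \eqref{gap}.

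\emph{Step 3: the energy.} By \eqref{orth}, $\log\int e^{n\omega_k}d\sigma_k\le\frac{n^2}2\|\omega_k\|_2^2+C\|\omega_k\|_3^3$. Using \eqref{orth} and \eqref{gap}, we conclude that
\begin{align*}
E[u_k+\omega_k]-E[u_k]&=\frac n2A_k+n\kappa\int\omega_kh_k\,d\sigma_k-\kappa\log\int e^{n\omega_k}d\sigma_k\\
&\ge\Bigl(\frac n2-\frac n{2(n+1)}-o(1)\Bigr)A_k-C\|h_k\|_2\sqrt{A_k}\ \ge\ -C\|h_k\|_2^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $\Lambda$ be the common value of $\Lambda(g,f,p)$, and suppose that (a) fails. By Theorem \ref{main}, $\mathcal E(t)=E[u(t)]-\Lambda$ decreases to $0$. It never vanishes, since otherwise the flow would become stationary. By Lemma \ref{conv}, $\liminf_{t\to\infty}m(t)=0$.

There is $\eta>0$ such that $D(t)\ge\eta\,\mathcal E(t)$ whenever $m(t)\le\eta$. If not, choose $t_k$ with $m(t_k)\le1/k$ and $D(t_k)<\mathcal E(t_k)/k$. By \eqref{m}, a subsequence of $u(t_k)$ is a blow-up sequence. Since $\min_M\Theta>0$, Proposition \ref{test} gives $E[\varphi_{q,r}]\le\Lambda$ for all $q$ and all small $r$. Proposition \ref{compare} then yields $\mathcal E(t_k)\le CD(t_k)<C\mathcal E(t_k)/k$, which is impossible for large $k$.

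On an interval $[t_1,t_2]$ where $m\le\eta$ we therefore have
\[
\int_{t_1}^{t_2}\sqrt D\,dt\le\int_{t_1}^{t_2}\frac{D}{\sqrt{\eta\mathcal E}}\,dt\le\frac2{n\sqrt\eta}\sqrt{\mathcal E(t_1)},
\qquad m(t_2)\le m(t_1)+C\sqrt{\mathcal E(t_1)} .
\]
Choose $t_1$ so that the last expression is less than $\eta$. Then $m$ cannot reach $\eta$ after time $t_1$, so we may let $t_2\to\infty$. We obtain $\int_0^\infty\sqrt D\,dt<\infty$, and Lemma \ref{conv} gives (a), a contradiction.
\end{proof}

\end{document}
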